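\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{A.\arabic{assumption}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\En}{\mathbb{E}_n}
\DeclareMathOperator*{\argmin}{arg\,min}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{On the estimation of dynamic discrete choice games with many states}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask how much data is needed to estimate a dynamic discrete choice game when the number of states $d$ is not small relative to the sample size $n$. Payoffs and transitions are parametric. The game may have many equilibria, and the one in the data is regular but possibly unstable.

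First, we show that the optimal $K$-stage minimum distance estimator, which is efficient for fixed $d$, can lose root-$n$ consistency once $d/\sqrt n\to\infty$.

Second, we propose an iterated estimator that solves two linear programs per stage. Our main result is an expansion for this estimator whose constants do not depend on $d$. The estimator is efficient whenever its preliminary inputs are within fixed tolerances of the truth outside a set of states of probability $o_p(n^{-1/2})$. In particular, the preliminary choice probabilities need not be consistent. Started from sample frequencies, its error is of order $n^{-1/2}$ plus the \emph{missing mass}, the probability of the states left unvisited by a sample of size proportional to $n$.

Third, we show that this rate is minimax over games with a given bound on the missing mass, and that uniformly efficient estimation is possible if and only if that bound is $o(n^{-1/2})$. We also give a necessary and sufficient condition for uniform consistency. When states have comparable probabilities, efficiency is attainable for $d$ up to order $n/\ln n$, and consistency is attainable exactly when $d\le n^{1+o(1)}$.

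\medskip\noindent\textbf{Keywords:} dynamic games, large state spaces, multiple equilibria, iterated estimation, efficiency, minimax rates.

\noindent\textbf{JEL Classification Codes:} C13, C57, C73.
\end{abstract}

\section{Introduction}

This paper is about estimating the structural parameter $\theta^*$ of a dynamic discrete choice game from $n$ i.i.d.\ observations, with no restriction on the number $d$ of observed states. The conditional choice probabilities (CCPs) in the data solve
\[
P^*=\Psi(\theta^*,P^*),
\]
where $\Psi$ is the best response mapping. This equation can have a great many solutions. Iterated estimators avoid searching through them: they start from a preliminary estimator $\hat P_0$ and refine it in $K$ stages.

The theory of these estimators holds $d$ fixed, but applications look different. Bugni and Bunting (2021) point out that the application in Aguirregabiria and Mira (2007) has $n=189$ and 800 CCPs. They also report that their own approximations deteriorate when the sample is not large relative to the state space. This raises four questions. How accurate must $\hat P_0$ be? How many states can a given sample support? How many stages are needed? Is there a point beyond which no estimator works? We first recall what is known.

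Aguirregabiria and Mira (2002, 2007) introduce iterated pseudo likelihood estimation. They argue that iteration can improve efficiency, reduce the bias inherited from $\hat P_0$, and overcome an inconsistent $\hat P_0$. For fixed $d$, the bias reduction is a higher-order effect (Kasahara and Shimotsu, 2008). In games, the iteration can fail at unstable equilibria (Pesendorfer and Schmidt-Dengler, 2010), which motivates the modifications in Kasahara and Shimotsu (2012) and Aguirregabiria and Marcoux (2021).

Bugni and Bunting (2021) iterate the minimum distance estimator of Pesendorfer and Schmidt-Dengler (2008). With optimal weights, their $K$-MD estimator has the same efficient limit for every $K$, so iteration brings no first-order gain. Dearing and Blevins (2025) and Fukasawa (2026) use Newton steps on the equilibrium conditions. Their estimators are efficient at every stage and converge locally to the maximum likelihood estimator, even at unstable equilibria. All of these results concern a fixed game.

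A separate literature allows continuous or high-dimensional states. See Bajari, Chernozhukov, Hong, and Nekipelov (2015) and Adusumilli and Eckardt (2019) for games, and Chernozhukov et al.\ (2022) and van der Laan, Bibaut, and Kallus (2026) for single agents. These methods can leave transitions unrestricted. In exchange they need consistent first stages, typically at a rate faster than $n^{-1/4}$. Such rates rest on smoothness or sparsity of the CCPs, which equilibrium selection need not respect.

We obtain three sets of results. First, the invariance of the optimal $K$-MD estimator does not survive many states. In a simple game its error is asymptotically $\frac23\lambda^{2K}d/n$, where $\lambda$ is the slope of the best response (Theorem \ref{thm:MD}).

Second, we introduce the $K$-stage anchored pseudo likelihood ($K$-APL) estimator. Our main result, Theorem \ref{thm:main}, shows that
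\[
\hat\theta_K-\theta^*=\text{efficient linear term}+O_p\big(b+(C_0\delta)^K\delta+n^{-3/5}\big),
\]
uniformly in $d$. Here $\delta$ is a tolerance that may be held fixed, and $b$ is the mass of the states at which the preliminary inputs miss their tolerances. At those states $\hat P_0$ may be arbitrarily wrong. Thus one estimator has all three of the advantages that Aguirregabiria and Mira hoped to obtain from iteration, in games of any size.

Third, we determine what any estimator can achieve. With sample frequencies as inputs, $b$ is bounded by the missing mass, and Theorem \ref{thm:lower} shows that this cost is unavoidable. The obstacle is equilibrium selection alone: the bound holds with known transitions, stable equilibria, and unlimited computation. Theorem \ref{thm:cons} gives the exact condition for consistency. The results cover arbitrary state distributions. When all states have probability of order $1/d$, they read as follows.
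\begin{center}
\begin{tabular}{ll}\hline\hline
Number of states & Conclusion\\\hline
$d\ln n=o(n^{K/(K+1)})$ & $K$ stages give an efficient estimator\\
$d\le n/(C\ln n)$ & $\lceil\ln n\rceil$ stages give an efficient estimator\\
$d\le n^{1+o(1)}$ & a uniformly consistent estimator exists\\
$d\ge n^{1+\varepsilon}$ & no estimator is uniformly consistent\\\hline\hline
\end{tabular}
\end{center}

Section \ref{sec:setup} presents the model, the estimator, and the assumptions. Sections \ref{sec:MD}, \ref{sec:APL}, and \ref{sec:any} contain the three sets of results, and Section \ref{sec:end} concludes. All proofs are in the appendix.

\section{Setup}\label{sec:setup}

\subsection{Econometric model}

The game is that of Aguirregabiria and Mira (2007). In each period, the players $j\in J$ observe a state $x\in X=\{1,\dots,d\}$ and simultaneously choose actions in $A=\{0,\dots,|A|-1\}$. Under the profile $\vec a$, player $j$ receives $\pi_j(\vec a,x;\alpha)+\epsilon_j(a_j)$, and the next state is drawn from $f(\cdot|\vec a,x;g)$. The discount factor $\beta\in(0,1)$ is known. The parameter is $\theta=(\alpha,g)\in\Theta=\Theta_\alpha\times\Theta_g\subset\mathbb R^{d_\theta}$, and $g$ may be absent.

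The private shocks $\epsilon_j$ are i.i.d.\ across players and periods, with a known distribution. Let $\mathcal S(v)=E\max_a(v_a+\epsilon_j(a))$, and let $\Lambda=\nabla\mathcal S$ map choice values to choice probabilities. We suppose that $\Lambda$ induces a $C^2$ diffeomorphism between value differences and the interior of the simplex. Following Hotz and Miller (1993) and Arcidiacono and Miller (2011), set $\psi_a(p)=\mathcal S(v)-v_a$ for any $v$ with $\Lambda(v)=p$. Then $\Lambda(-\psi(p))=p$ and $\mathcal S(-\psi(p))=0$. A \emph{logit game} has independent mean-zero Gumbel shocks, so that $\psi_a(p)=-\ln p_a$.

Let $P(x)=\{P_j(a|x):j\in J,\,a\ne0\}$ denote CCPs, let $V(x)=\{V_j(x):j\in J\}$ denote ex-ante values, and write $Y=(P,V)$. For $j\in J$ and $a\in A$, define
\begin{equation}\label{eq:G}
G_{ja}(\theta,Y)(x)=\sum_{\vec a:\,a_j=a}\ \prod_{s\ne j}P_s(a_s|x)\Big[\pi_j(\vec a,x;\alpha)+\beta\sum_{x'}f(x'|\vec a,x;g)V_j(x')\Big]+\psi_a(P_j(x))-V_j(x).
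\end{equation}
The first term is the value of choosing $a$. Hence $G(\theta,Y)=0$ exactly when $P$ is a Markov perfect equilibrium (MPE) with values $V$.

Let $V(\theta,P)$ solve the linear system $\sum_aP_j(a|x)G_{ja}(\theta,P,V)(x)=0$ for all $j$ and $x$. The best response mapping is
\begin{equation}\label{eq:Psi}
\Psi_j(\theta,P)(x)=\Lambda\big(G_{j}(\theta,P,V(\theta,P))(x)-\psi(P_j(x))\big),
\end{equation}
and its fixed points are the MPEs.

The data come from an MPE $Y^*=(P^*,V^*)$ at $\theta^*$. We write $F$ for its state transition matrix, $m$ for the distribution of the sampled state, and $\Psi_\alpha$, $\Psi_\theta$, $\Psi_P$ for derivatives at $(\theta^*,P^*)$. If $I-\Psi_P$ is invertible, a smooth branch of equilibria $\theta\mapsto Y(\theta)$ passes through $Y^*$. Its derivative at $\theta^*$ is denoted by $D=(D_P,D_V)$.

For a vector or matrix, $|\cdot|$ is the sum of the absolute entries. For a function $h$ on $X$,
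\[
\|h\|=\sum_xm(x)|h(x)|,\qquad\|h\|_\infty=\max_x|h(x)|.
\]
For $e=(e_\theta,e_P,e_V)$, either norm is $|e_\theta|$ plus the corresponding norm of $(e_P,e_V)$.

An observation is $(\vec a_i,x_i,x_i')$. Let $y_i=\{1[a_{j,i}=a]:j\in J,\,a\neq0\}$, and let $\Omega(P(x))$ be its covariance matrix in state $x$ under the CCPs $P$. Let $\ell_i(g)=\partial\ln f(x_i'|\vec a_i,x_i;g)/\partial g$ and $Z(x)=\Omega(P^*(x))^{-1}D_P(x)$. Along the branch, the score and the information are
\[
s_i=Z(x_i)'(y_i-P^*(x_i))+(0,\ell_i(g^*)),\qquad \I=E[s_is_i'].
\]
We call $\hat\theta$ \emph{efficient} if $\sqrt n\,\I^{1/2}(\hat\theta-\theta^*)\overset d\to N(0,I)$. This is the information bound, conditional on the sampled states, for a researcher who is told which branch is played. Limits are taken along arbitrary sequences of games, so $X$, $m$, $Y^*$, and $\I$ may change with $n$.

\subsection{Estimation procedure}

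The estimator uses a tolerance $\delta>0$, a number of stages $K$, and the bound $\kappa\ge2$ from the assumptions below. Let $\mathcal P$ be the set of values of $P(x)$ under which every action of every player has probability at least $1/(2\kappa)$. Take $n$ even and split the sample into an auxiliary half and a main half. Averages over the main half are written $\En$.

\begin{itemize}
\item\textbf{Step 1:} From the auxiliary half, obtain $\hat g\in\Theta_g$, CCPs $\hat P_0(x)\in\mathcal P$, and weights $\hat w(x)\ge0$ that approximate $m(x)$. Set $\|h\|_{\hat w}=\sum_x\hat w(x)|h(x)|$ and
\[
\B=\{(P,V):\ P(x)\in\mathcal P,\ |P(x)-\hat P_0(x)|\le\delta,\ |V_j(x)|\le2\kappa\ \text{ for all }j,x\}.
\]
Let $(\alpha_0,V_0)$ minimize $\|G(\alpha,\hat g,\hat P_0,V)\|_{\hat w}$ subject to $\alpha\in\Theta_\alpha$ and $(\hat P_0,V)\in\B$. Set $\theta_0=(\alpha_0,\hat g)$ and $Y_0=(\hat P_0,V_0)$.

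\item\textbf{Step 2:} For $k=1,\dots,K$:
\begin{itemize}
\item[(a)] With $G$ and its derivatives evaluated at $(\theta_{k-1},Y_{k-1})$, compute
\[
Y_k^+=\argmin_{Y\in\B}\|G+G_Y(Y-Y_{k-1})\|_{\hat w},\qquad D_k=\argmin_{\|\tilde D\|_\infty\le\kappa}\|G_\theta+G_Y\tilde D\|_{\hat w}.
\]
\item[(b)] Set $Z_k(x)=\Omega(P_k^+(x))^{-1}D_{P,k}(x)$ and
\begin{align*}
\hat s_k&=\En\big[Z_k(x_i)'(y_i-P_k^+(x_i))+(0,\ell_i(g_{k-1}))\big],\\
\I_k&=\En\big[Z_k(x_i)'D_{P,k}(x_i)+\diag(0,\ell_i(g_{k-1})\ell_i(g_{k-1})')\big].
\end{align*}
Let $\theta_k$ be the point of the grid $\Theta\cap n^{-1}\mathbb Z^{d_\theta}$ closest to $\theta_{k-1}+\I_k^{-1}\hat s_k$.
\item[(c)] Let $Y_k$ be the point of $\B$ closest, state by state, to $Y_k^++D_k(\theta_k-\theta_{k-1})$.
\end{itemize}

\item\textbf{Step 3:} Exchange the halves and repeat. The $K$-APL estimator $\hat\theta_K$ is the average of the two values of $\theta_K$.
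\end{itemize}
Ties are broken by a fixed rule, and a pseudo-inverse is used if $\I_k$ is singular. When payoffs are affine in $\alpha$, each run solves $2K+1$ linear programs with $O(d)$ variables and constraints.

If the weights are positive, $G_Y$ is invertible, and no constraint binds, then (a) and (c) form the Newton update of Dearing and Blevins (2025) and Fukasawa (2026). With many states, $\hat P_0$ can be far from $P^*$ at some of them, and $G_Y$ can then be singular. We therefore fit the linearized conditions by least absolute deviations, as in the Gauss--Newton method of Burke and Ferris (1995), and we keep every iterate anchored to $\hat P_0$. Sample splitting and rounding are classical devices; see Schick (1986) and van der Vaart (1998, Section 5.7).

\subsection{Assumptions}

One constant $\kappa$ quantifies all of our conditions. None of them bounds $d$ or requires states to have a minimum probability.

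\begin{assumption}[I.i.d.\ data from one MPE]\label{A1}
The observations are i.i.d.\ from one MPE, $m(x)>0$ for all $x$, and $\sum_{t\ge0}\beta^tmF^t\le\kappa m$ coordinatewise.
\end{assumption}

\begin{assumption}[Primitives]\label{A2}
(i) $|J|,|A|,d_\theta,1/\beta\le\kappa$. (ii) $\Theta\subseteq[-\kappa,\kappa]^{d_\theta}$ is a closed rectangle containing the ball of radius $1/\kappa$ around $\theta^*$. (iii) Payoffs are affine in $\alpha$, with coefficients bounded by $\kappa$. (iv) The support of $f(\cdot|\vec a,x;g)$ does not depend on $g$, and on it the first three derivatives of $\ln f$ in $g$ are bounded by $\kappa$. (v) $P_j^*(a|x)\ge1/\kappa$ and $|V_j^*(x)|\le\kappa$ for all $j\in J$, $a\in A$, and $x\in X$.
\end{assumption}

\begin{assumption}[Identification]\label{A3}
$|t|\le\kappa\|\Psi_\alpha t\|$ for all $t$. Also, $|g-g^*|^2\le\kappa E\ln[f(x_i'|\vec a_i,x_i;g^*)/f(x_i'|\vec a_i,x_i;g)]$ for all $g\in\Theta_g$.
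\end{assumption}

\begin{assumption}[Regular equilibrium]\label{A4}
$\|h\|\le\kappa\|(I-\Psi_P)h\|$ for all $h$, and $\|D\|_\infty\le\kappa$.
\end{assumption}

The inequality in Assumption \ref{A1} says that the sampling distribution covers the states that players expect to reach. It implies $1/(1-\beta)\le\kappa$, and it is equivalent to this bound when $m$ is stationary. Assumption \ref{A2}(v) follows from the boundedness of payoffs once $\kappa$ is enlarged. Assumptions \ref{A3} and \ref{A4} are uniform versions of the usual rank conditions and of regularity in the sense of Doraszelski and Escobar (2010). The second requires that a small average perturbation of best responses move the equilibrium by a small average amount, and that comparative statics be bounded. It allows multiple equilibria, and it allows $\Psi_P$ to have eigenvalues outside the unit circle.

\subsection{An illustrative example}

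Take the two-firm entry game in Bugni and Bunting (2021, Section 2.4), and give each market a permanent observed type that shifts profits by a bounded amount. A state is a type together with last period's entry decisions. Different types may play different equilibria, so the number of MPEs can be exponential in $d$, and the CCPs need not be smooth in the type.

Here $\Psi_P$ is block diagonal, with one block of fixed size for each type. Under stationary sampling, the four states of a type have comparable probabilities. Suppose that in every block the smallest singular values of $I-\Psi_P$ and $\Psi_\alpha$ exceed a common positive constant. Then Assumptions \ref{A1}--\ref{A4} hold with a $\kappa$ that depends on neither the number of types nor their distribution. The results below do not use this block structure.

\section{Results for $K$-MD estimation}\label{sec:MD}

Let $\hat P$ be the sample frequency estimator of the CCPs. Starting from $\hat P_0=\hat P$, the $K$-MD estimator computes
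\[
\hat\alpha_{k\text{-}MD}=\argmin_\alpha\,(\hat P-\Psi(\alpha,\hat P_{k-1}))'W_k(\hat P-\Psi(\alpha,\hat P_{k-1})),\qquad\hat P_k=\Psi(\hat\alpha_{k\text{-}MD},\hat P_{k-1}).
\]
Consider a two-player logit game with actions labeled $\pm1$. States are drawn uniformly from $X$ whatever the players do, and
\begin{equation}\label{eq:ex}
\pi_j=a_j\big[\tfrac12\ln3+\alpha+\tfrac43\lambda(1+\alpha)(a_{-j}-\tfrac12)\big],\qquad\alpha\in[-1,1],
\end{equation}
where $\lambda\ne\pm1$ is known. At $\alpha^*=0$, it is an MPE for both players to choose $+1$ with probability $3/4$ in every state. The eigenvalues of $\Psi_P$ are $\pm\lambda$, and Assumptions \ref{A1}--\ref{A4} hold uniformly in $d$.

\begin{theorem}[$K$-MD with many states]\label{thm:MD}
Fix $K$, and let the data come from this MPE. Let $W_1,\dots,W_K$ be the population optimal weight matrices of Bugni and Bunting (2021). If $d/\sqrt n\to\infty$ and $d(\ln n)^3/n\to0$, then
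\[
\frac nd\,(\hat\alpha_{K\text{-}MD}-\alpha^*)\overset p\to\frac23\lambda^{2K}.
\]
\end{theorem}

For $\lambda\neq0$, the estimator is not root-$n$ consistent, although $\hat P$ is uniformly consistent. The leading error is an incidental parameter bias of the kind familiar from panel data (Hahn and Newey, 2004). Iteration now matters at first order. It shrinks the error if the equilibrium is stable and magnifies it otherwise, but no fixed $K$ changes its order.

\section{Results for $K$-APL estimation}\label{sec:APL}

Given a constant $c>0$, call a state $x$ \emph{good} if
\[
|\hat P_0(x)-P^*(x)|\le c\delta\qquad\text{and}\qquad m(x)/\kappa\le\hat w(x)\le\kappa m(x),
\]
and \emph{bad} otherwise. The researcher need not know which states are bad. Define
\[
b=\sum_{x\text{ bad}}(m(x)+\hat w(x)).
\]
In statements about $\hat\theta_K$, both $b$ and $|\hat g-g^*|$ stand for the larger of their values in the two runs.

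\begin{theorem}[Expansion uniform in the number of states]\label{thm:main}
There are positive constants $c$, $C_0$, and $n_0$, depending only on $\kappa$ and the shock distribution, with $C_0c\le1/2$ and the following property. Let Assumptions \ref{A1}--\ref{A4} hold, and let $n\ge n_0$, $n^{-1/3}\le\delta\le c$, and $1\le K\le(\ln n)^2$. Then, outside an event of probability at most $C_0/n$, the inequality $b+|\hat g-g^*|\le c\delta$ implies
\[
\Big|\hat\theta_K-\theta^*-\I^{-1}\frac1n\sum_{i=1}^ns_i\Big|\le C_0\big(b+(C_0\delta)^K\delta+n^{-3/5}\big).
\]
\end{theorem}

The intuition is as follows. At a good state, the anchor keeps every iterate within $O(\delta)$ of the truth, so the error from linearizing $G$ is at most $O(\delta)$ times the current error. At a bad state it is merely bounded. The bad states do contaminate the others through continuation values, but Assumptions \ref{A1} and \ref{A4} limit their total effect to $O(b)$. Each stage therefore multiplies the error by $O(\delta)$ and adds $O(b)$. The equilibrium conditions remove the estimation error in $\hat P_0$, which is needed only to indicate which equilibrium is played.

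From now on, $\hat g$ maximizes the transition likelihood on the auxiliary half.

\begin{corollary}[Efficiency without a first-stage rate]\label{cor:eff}
Let Assumptions \ref{A1}--\ref{A4} hold, fix $\delta\in(0,c]$, and set $K=\lceil\ln n\rceil$. Then
\[
\hat\theta_K-\theta^*=\I^{-1}\frac1n\sum_{i=1}^ns_i+O_p(b+n^{-3/5}).
\]
If $b=o_p(n^{-1/2})$, then $\hat\theta_K$ is efficient and $\I_K-\I=o_p(1)$. This is the case if $m/\kappa\le\hat w\le\kappa m$ and either of the following holds:
\begin{enumerate}
\item $\|\hat P_0-P^*\|_\infty\le c\delta$ with probability approaching one;
\item for some $q\ge1$, the $L^q(m)$ error of $\hat P_0$ is $o_p(n^{-1/(2q)})$.
\end{enumerate}
\end{corollary}

The first case covers a misspecified first stage, such as a flexible logit, whose approximation error is small but does not vanish. It allows $d$ to be arbitrarily larger than $n$, provided that $m$ is available up to a constant factor. The second case is the familiar $n^{-1/4}$ condition when $q=2$, and it permits slower rates for larger $q$.

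Without a reliable model for the CCPs, the researcher can use \emph{frequency inputs}. Then $\hat w$ is the empirical distribution of the state, and $\hat P_0(x)$ is the point of $\mathcal P$ closest to the action frequencies at $x$, chosen arbitrarily if $x$ is unvisited. Define
\[
\mu(t)=\sum_xm(x)e^{-tm(x)}.
\]
This is the expected missing mass (Good, 1953) of a sample whose size is Poisson with mean $t$.

\begin{corollary}[Frequency inputs]\label{cor:freq}
Let Assumptions \ref{A1}--\ref{A4} hold and use frequency inputs. There is $c_1>0$, depending only on $\kappa$ and the shock distribution, such that:
\begin{enumerate}
\item For fixed $\delta\in(0,c]$ and $K=\lceil\ln n\rceil$, we have $\hat\theta_K-\theta^*=O_p(n^{-1/2}+\mu(c_1\delta^2n))$. The estimator is efficient if $\sqrt n\,\mu(c_1\delta^2n)\to0$.
\item If $m(x)\ge1/(\kappa d)$ for all $x$, this condition holds whenever $n\ge\kappa d\ln n/(c_1\delta^2)$.
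\item If $m(x)\ge1/(\kappa d)$ for all $x$, $K$ is fixed, and $d\ln n=o(n^{K/(K+1)})$, then $\hat\theta_K$ is efficient for $\delta=\max\{n^{-1/3},(\kappa d\ln n/(c_1n))^{1/2}\}$.
\end{enumerate}
\end{corollary}

Part 3 gives iteration a first-order role. Additional stages leave the limiting variance unchanged, but they enlarge the class of games in which that variance is guaranteed. Up to a logarithm, one stage accommodates $n^{1/2}$ states, two accommodate $n^{2/3}$, and three accommodate $n^{3/4}$. This holds at stable and unstable equilibria alike, including those of Section \ref{sec:MD}.

\section{Results for arbitrary estimators}\label{sec:any}

One might hope to avoid the missing mass by solving the model at the unvisited states, since $\theta$ is finite dimensional. The next result rules this out. Let
\[
M_m(t)=\sum_{x:\,m(x)\le t}m(x).
\]

\begin{theorem}[Lower bound for every state distribution]\label{thm:lower}
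Fix $\beta\in(0,1)$. There are $\kappa_0$ and $\gamma>0$, depending only on $\beta$, with the following property. Let $m$ be any positive distribution on a finite set $X$, let $L\ge2$ be an integer, and let $t>0$. Then there exist a two-player, two-action logit game on $X$ with scalar $\alpha$ and known transitions, a number $\Delta\ge\gamma^L\max\{M_m(t)-8Lt,0\}$, and finite sets $\mathcal E_+$ and $\mathcal E_-$ of MPEs at $\alpha=\Delta$ and $\alpha=-\Delta$, such that:
\begin{enumerate}
\item Each of these MPEs has stationary distribution $m$, satisfies Assumptions \ref{A1}--\ref{A4} with $\kappa_0$, and has $\Psi_P$ of spectral radius less than one.
\item The distributions of the sample under the uniform mixtures over $\mathcal E_+$ and $\mathcal E_-$ are within $v_n=n^L(2t)^{L-1}$ in total variation.
\end{enumerate}
Hence every estimator has $\Pr(|\hat\alpha-\alpha^*|\ge\Delta)\ge(1-v_n)/2$ under one of these MPEs.
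\end{theorem}

The construction arranges rare states in chains of $L$ links. At each link the players can coordinate in either of two ways. The value of entering a chain depends on the product of the $L$ signs that describe these choices, and a change in this value can offset a change in $\alpha$ exactly. Yet a sample that misses even one link of a chain says nothing about the product. The proof combines the method of two mixtures (Tsybakov, 2009, Section 2.7) with the standard parity example of $(L-1)$-wise independent signs.

For any $\varepsilon>0$, we may take $t=n^{-1-\varepsilon}$ and $L\ge1+2/\varepsilon$, so that $v_n\to0$. The usual $n^{-1/2}$ bound also applies; see the end of the proof. On the other hand, $\mu(s)\le M_m(\ln n/s)+1/n$. Thus, for $\kappa\ge\kappa_0$ and \emph{every} sequence of state distributions, the minimax error in probability over logit games lies, up to constants, between
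\[
n^{-1/2}+M_m(n^{-1-\varepsilon})\qquad\text{and}\qquad n^{-1/2}+M_m(Cn^{-1}\ln n).
\]
For instance, if $m(x)\propto x^{-s}$ with $s>1$ and $d\ge n$, the minimax rate is $n^{-\min\{1/2,\,1-1/s\}+o(1)}$.

Over classes defined by the missing mass, the two bounds have exactly the same order. Fix $\kappa\ge\kappa_0$ and $\delta\in(0,c]$. For $\bar\mu_n\in[1/n,1]$, let $\mathcal G_n$ consist of all logit games, parameters, MPEs, and state distributions that satisfy Assumptions \ref{A1}--\ref{A4} and $\mu(c_1\delta^2n)\le\bar\mu_n$. An estimator may use the specification of the game in any way.

\begin{corollary}[Optimality]\label{cor:minimax}
\leavevmode
\begin{enumerate}
\item The minimax rate over $\mathcal G_n$ is $r_n=n^{-1/2}+\bar\mu_n$. The estimator in Corollary \ref{cor:freq}(1) has error $O_p(r_n)$ uniformly over $\mathcal G_n$, and for some $c'>0$,
\[
\liminf_{n\to\infty}\ \inf_{\hat\theta}\ \sup_{\mathcal G_n}\ \Pr(|\hat\theta-\theta^*|\ge c'r_n)\ge1/4.
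\]
\item Some estimator is efficient along all sequences in $\mathcal G_n$ if and only if $\sqrt n\,\bar\mu_n\to0$. In that case the estimator in Corollary \ref{cor:freq}(1) is one.
\end{enumerate}
\end{corollary}

For a given state distribution, the factor $n^{-\varepsilon}$ in the lower bound cannot be dropped. It marks the exact boundary of consistent estimation.

\begin{theorem}[Necessary and sufficient condition for consistency]\label{thm:cons}
Fix $\kappa\ge\kappa_0$, and let $w_n$ be known positive distributions on finite sets $X_n$. Consider all logit games on $X_n$, with all parameters, MPEs, and state distributions that satisfy Assumptions \ref{A1}--\ref{A4} and $w_n/\kappa\le m\le\kappa w_n$. A uniformly consistent estimator of $\theta^*$ exists if and only if
\[
M_{w_n}(n^{-1-\varepsilon})\to0\qquad\text{for every }\varepsilon>0.
\]
For uniform $w_n$, the condition is $\limsup_n\ln d/\ln n\le1$.
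\end{theorem}

Consistency is therefore possible with $d=n(\ln n)^{10}$, although almost no state is ever observed and the CCPs are not assumed smooth. The proof approximates a minimum distance criterion by a polynomial and estimates that polynomial without bias, an idea taken from the estimation of functionals (Lepski, Nemirovski, and Spokoiny, 1999; Kong and Valiant, 2018). This estimator serves to locate the boundary, and we do not propose it for applied work.

\section{Conclusions}\label{sec:end}

For a fixed game, iteration does not improve on an optimally weighted one-stage estimator to first order. With many states, a suitable iteration extends efficient estimation to $d$ of order $n/\ln n$, and to any $d$ if rough approximations to the CCPs and the state distribution are available. What limits every estimator is the probability of the states at which the data cannot reveal the equilibrium being played.

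The analysis has limits. Transitions are parametric, and there is no unobserved heterogeneity. The admissible tolerance depends on $\kappa$ through constants that we have not optimized, and we provide neither a data-driven choice nor simulation evidence. The lower bounds concern the worst game in a class. Finally, for nearly uniform states with $d$ between $n/\ln n$ and $n^{1+o(1)}$, we establish consistency but not the exact rate.

\appendix
\section{Appendix}

We write $u=(\theta,Y)$, $u^*=(\theta^*,Y^*)$, and $\nabla G^*=(G_\theta^*,G_Y^*)$ for the derivative of $G$ at $u^*$. Let $U$ be the convex set of $u$ with $\theta\in\Theta$, $P(x)\in\mathcal P$, and $|V_j(x)|\le2\kappa$ for all $j$ and $x$. Unless stated otherwise, $C$ and the constants in $O(\cdot)$ depend only on $\kappa$ and the shock distribution. Lemmas \ref{lem:deriv}--\ref{lem:prelim} are proved in Section \ref{sec:aux}.

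\subsection{Proofs of results in the main text}

\begin{proof}[Proof of Theorem \ref{thm:MD}]
Use the mean actions $z=2P-1\in\mathbb R^{2d}$ as coordinates. Let $S$ be the matrix that exchanges the two players in each state, and let $\langle\cdot\rangle$ average the $2d$ coordinates. Transitions do not depend on actions, so $\Psi(\alpha,z)=\varphi(\alpha,Sz)$ coordinatewise, where
\[
\varphi(\alpha,z)=\tanh\big(\tfrac12\ln3+\alpha+\tfrac43\lambda(1+\alpha)(z-\tfrac12)\big).
\]
At $(0,1/2)$ we have $\varphi=1/2$, $\varphi_\alpha=3/4$, $\varphi_z=\lambda$, $\varphi_{zz}=-4\lambda^2/3$, and $\varphi_{\alpha z}=0$.

\underline{Step 1: Weights.} The asymptotic covariance matrix of the frequencies is proportional to $I$, and $\Psi_\alpha$ is proportional to $\mathbf 1$. The optimal weights of Bugni and Bunting (2021) are therefore given by
\[
W_k\propto[(I-\lambda S\Phi_k)(I-\lambda S\Phi_k)']^{-1},\qquad\Phi_1=I,\qquad\Phi_{k+1}=(I-\Pi_k)\lambda S\Phi_k+\Pi_k,
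\]
where $\Pi_k=\mathbf1(\mathbf1'W_k\mathbf1)^{-1}\mathbf1'W_k$. By induction, $\Pi_k=\Pi\equiv\mathbf1\mathbf1'/(2d)$ and
\[
I-\lambda S\Phi_k=(1-\lambda)\Pi+(I-(\lambda S)^k)(I-\Pi).
\]
After rescaling, $W_k$ has eigenvalues bounded above and away from zero uniformly in $d$, and $\mathbf1$ is an eigenvector.

\underline{Step 2: Frequencies.} Let $\xi=\hat z-\frac12\mathbf1$ and $h=(d\ln n/n)^{1/2}$. By Chernoff's bound, all state counts $N_x$ equal $(1+o_p(1))n/d$ uniformly. Given the counts, the coordinates of $\xi$ are independent, with mean zero, variance $3/(4N_x)$, and fourth moment $O(N_x^{-2})$. Hoeffding's and Chebyshev's inequalities give
\[
\|\xi\|_\infty=O_p(h),\qquad\langle\xi\rangle=O_p(n^{-1/2})=o_p(d/n),\qquad\langle\xi^2\rangle=(\tfrac34+o_p(1))\,d/n.
\]
Also $h^3=o(d/n)$.

\underline{Step 3: Induction.} Let $\xi_k=\hat z_k-\frac12\mathbf1$. Suppose that $\xi_{k-1}=(\lambda S)^{k-1}\xi+O_p(h^2)$ uniformly over coordinates and that $\langle\xi_{k-1}\rangle=o_p(d/n)$. This holds for $k=1$.

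The stage-$k$ criterion divided by $2d$ is $O_p(h^2)$ at $\alpha=0$. Its square root is at least a positive multiple of $|\varphi(\alpha,\frac12)-\frac12|-O_p(h)$, uniformly in $\alpha$. Hence the minimizer $\hat\alpha_k$ is $O_p(h)$, and so is $\|\xi_k\|_\infty$.

Since $\varphi_{\alpha z}(0,\frac12)=0$, the derivative of $\Psi(\cdot,\hat z_{k-1})$ at $\hat\alpha_k$ is $\varphi_\alpha(\hat\alpha_k,\frac12)\mathbf1+O_p(h^2)$. The first-order condition and Step 1 give $\langle\xi-\xi_k\rangle=O_p(h^3)$, so $\langle\xi_k\rangle=o_p(d/n)$. By Taylor's theorem,
\[
\xi_k=\tfrac34\hat\alpha_k\mathbf1+\lambda S\xi_{k-1}-\tfrac23\lambda^2(S\xi_{k-1})^2+O(\hat\alpha_k^2)+O_p(h^3).
\]
Averaging yields $\frac34\hat\alpha_k(1+o_p(1))=\frac23\lambda^{2k}\langle\xi^2\rangle+o_p(d/n)$, which is the claim at stage $k$. In particular $\hat\alpha_k=O_p(h^2)$, so the display also gives $\xi_k=(\lambda S)^k\xi+O_p(h^2)$. This completes the induction.
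\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Consider one run. Condition on its auxiliary half, and suppose that $b+|\hat g-g^*|\le c\delta$. The constants $C$ below do not depend on $c$. We take $c\le1/\kappa$ sufficiently small and then $n_0$ sufficiently large. Put $\eta=n^{-1/2}\ln n$ and $\xi=n^{-1}(\ln n)^3$, so that $\xi\le\eta\le c\delta/(4\kappa)$.

By the definition of good states, $\|h\|\le\kappa\|h\|_{\hat w}+b\|h\|_\infty$ and $\|h\|_{\hat w}\le\kappa\|h\|+b\|h\|_\infty$. Therefore, if $\hat h$ minimizes $\|\cdot\|_{\hat w}$ over a family of functions bounded by $C$, then
\begin{equation}\label{eq:lad}
\|\hat h\|\le\kappa^2\|h\|+Cb\qquad\text{for every }h\text{ in the family.}
\end{equation}

\underline{Step 1: An event of high probability.} Let $\tau=\I^{-1}\En s_i$. By Lemma \ref{lem:inv}(b), the information equality, and Hoeffding's inequality, with probability at least $1-C/n$ each of
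\begin{equation}\label{eq:hoef}
|\tau|,\qquad\big|\En[Z'D_P+\diag(0,\ell_i\ell_i')]-\I\big|,\qquad\big|\En[\partial\ell_i/\partial g'+\ell_i\ell_i']\big|
\end{equation}
is at most $\eta$. Here $\ell_i$ is evaluated at $g^*$, and functions of the state are evaluated at $x_i$.

Define $r_k=Y_k^+-Y^*-D(\theta_{k-1}-\theta^*)$. The uniformly bounded functions $r_k$, $D_k$, and $Z_k$ depend on the main half only through the grid points $\theta_1,\dots,\theta_{k-1}$. Over all $k\le K$, there are at most $\exp(C(\ln n)^3)$ such sequences of grid points. Apply Bernstein's inequality to each sequence and take a union bound. With probability at least $1-1/n$, for every $k\le K$,
\begin{align}
\En|h(x_i)|&\le2\|h\|+C\xi\qquad\text{for }h\in\{r_k,\ D_k-D,\ Z_k-Z\},\label{eq:bern1}\\
|\En[(Z_k-Z)'(y_i-P^*)]|&\le C\big(\sqrt{\|Z_k-Z\|\,\xi}+\xi\big).\label{eq:bern2}
\end{align}
The rest of the argument is deterministic on these events. Set
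\[
u^\circ=(\theta^\circ,Y^\circ)=(\theta^*+\tau,\,Y^*+D\tau),\qquad E_k=\|(\theta_k,Y_k)-u^\circ\|.
\]

\underline{Step 2: Initialization.} We have $\|\hat P_0-P^*\|+|\hat g-g^*|\le Cc\delta$. Lemma \ref{lem:deriv} gives $\|G(\alpha^*,\hat g,\hat P_0,V^*)\|\le Cc\delta$. By \eqref{eq:lad}, the same bound holds for $G(\theta_0,Y_0)$, and by Lemma \ref{lem:deriv} again it holds for $G(\alpha_0,g^*,P^*,V_0)$. Since $G$ is affine in $(\alpha,V)$, this last function equals $\nabla G^*(\alpha_0-\alpha^*,0,0,V_0-V^*)$. Lemma \ref{lem:inv}(a) now gives $E_0\le Cc\delta\le\delta/(4\kappa)$.

In Steps 3--6 we suppose that $E\equiv E_{k-1}\le\delta/(4\kappa)$, and we abbreviate
\[
u=(\theta,Y)=(\theta_{k-1},Y_{k-1}),\qquad\zeta=E+b+\eta,\qquad R=\delta E+b+n^{-3/5}.
\]
Then $\zeta\le\delta$ and $\zeta^2\le CR$. Since $\sqrt{E\xi}\le\delta E+\xi/\delta$ and $\delta\ge n^{-1/3}$, we also have $\sqrt{\zeta\xi}+\xi\le CR$.

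\underline{Step 3: The first linear program.} Let $\bar Y=Y^*+D(\theta-\theta^*)$ and $\bar u=(\theta,\bar Y)$. Since $|\theta-\theta^*|\le E+\eta\le\delta/(2\kappa)$, we have $\|\bar Y-Y^*\|_\infty\le\delta/2$. Hence $\bar u\in U$, and $\bar Y$ satisfies the constraints of $\B$ at every good state. The same is true of $u^\circ$ and $Y^\circ$. Because $G_\theta^*+G_Y^*D=0$, Lemma \ref{lem:deriv}(a) gives $\|G(\bar u)\|\le C\zeta^2$.

For $\tilde Y\in\B$, let $H(\tilde Y)=G(u)+G_Y(u)(\tilde Y-Y)$, $e=\tilde Y-\bar Y$, and $e'=Y-\bar Y$. Then
\[
H(\tilde Y)-G_Y^*e=G(\bar u)+[G(u)-G(\bar u)-G_Y(u)e']+[G_Y(u)-G_Y(\bar u)]e+[G_Y(\bar u)-G_Y^*]e.
\]
With $N$ as in Lemma \ref{lem:deriv}, the last three terms are bounded pointwise by
\[
C|e_P'|\,Ne',\qquad C(|e_P'|\,Ne+|e_P|\,Ne'),\qquad C\delta\,Ne,
\]
respectively. At good states $|e_P|$ and $|e_P'|$ are at most $2\delta$. At bad states every term is bounded by $C$. Since $\|e'\|\le\kappa E$, it follows that
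\begin{equation}\label{eq:lin}
\|H(\tilde Y)-G_Y^*e\|\le C(R+\delta\|e\|).
\end{equation}

First let $\tilde Y$ equal $\bar Y$ at good states and $Y$ at bad states. This point lies in $\B$ and has $\|e\|\le Cb$, so $\|H(\tilde Y)\|\le CR$. By \eqref{eq:lad}, $\|H(Y_k^+)\|\le CR$. Next let $\tilde Y=Y_k^+$, so that $e=r_k$. Lemma \ref{lem:inv}(a) and \eqref{eq:lin} give $\|r_k\|\le C\|G_Y^*r_k\|\le C(R+\delta\|r_k\|)$. For $c$ small enough,
\begin{equation}\label{eq:r}
\|r_k\|\le CR.
\end{equation}

\underline{Step 4: The second linear program.} If $\|\tilde D\|_\infty\le\kappa$, Lemma \ref{lem:deriv}(a) gives
\[
\|G_\theta(u)+G_Y(u)\tilde D-G_Y^*(\tilde D-D)\|\le C\|u-u^*\|\le C\zeta.
\]
The matrix $D$ is feasible. Applying this bound to $D$ and to $D_k$, and using \eqref{eq:lad} and Lemma \ref{lem:inv}(a), we get $\|D_k-D\|\le C\zeta$. Also $\|P_k^+-P^*\|\le\|r_k\|+\kappa|\theta-\theta^*|\le C\zeta$. Since $\Omega(\cdot)^{-1}$ is bounded and Lipschitz on $\mathcal P$,
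\begin{equation}\label{eq:Z}
\|D_k-D\|+\|Z_k-Z\|\le C\zeta.
\end{equation}

\underline{Step 5: The parameter update.} By \eqref{eq:hoef}, \eqref{eq:bern1}, and \eqref{eq:Z},
\begin{equation}\label{eq:info}
|\I_k-\I|\le C\zeta.
\end{equation}
For $c$ small enough, this implies $|\I_k^{-1}|\le C$. Substituting $P_k^+=P^*+D_P(\theta-\theta^*)+r_{P,k}$ and using \eqref{eq:bern1}, \eqref{eq:bern2}, \eqref{eq:r}, and \eqref{eq:Z}, we find
\[
\En[Z_k'(y_i-P_k^+)]=\En[Z'(y_i-P^*)]-\En[Z_k'D_{P,k}](\theta-\theta^*)+O(R).
\]
Taylor's theorem and \eqref{eq:hoef} give
\[
\En\ell_i(g)=\En\ell_i(g^*)-\En[\ell_i(g)\ell_i(g)'](g-g^*)+O(\zeta^2).
\]
Thus $\hat s_k=\I\tau-\I_k(\theta-\theta^*)+O(R)$, and
\[
\theta+\I_k^{-1}\hat s_k-\theta^\circ=(\I_k^{-1}\I-I)\tau+O(R)=O(R).
\]
Some grid point lies within $\kappa/n$ of $\theta^\circ$. Hence $|\theta_k-\theta^\circ|\le CR$.

\underline{Step 6: The recursion.} We have the identity
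\[
Y_k^++D_k(\theta_k-\theta)-Y^\circ=r_k+(D-D_k)(\theta-\theta^\circ)+D_k(\theta_k-\theta^\circ).
\]
The right side has norm at most $C(R+\zeta E)\le CR$. Projection onto $\B$ at most doubles the distance to $Y^\circ(x)$ at a good state, and the bad states contribute at most $Cb$. So, for a constant $C_1$,
\[
E_k\le C_1(\delta E_{k-1}+b+n^{-3/5}).
\]
Choose $c$ and $n_0$ so that $C_1c\le1/(16\kappa)$ and $n^{-3/5}\le c\delta$. Then $E_k\le\delta/(4\kappa)$, and the induction continues. Iterating,
\begin{equation}\label{eq:rec}
E_k\le(C_1\delta)^k\delta+2C_1(b+n^{-3/5})\qquad\text{for all }k\le K.
\end{equation}
Finally, $|\theta_K-\theta^*-\tau|\le E_K$, and the average of $\tau$ over the two runs is $\I^{-1}n^{-1}\sum_is_i$. Take $C_0\ge2C_1+1$ large enough to cover the exceptional probabilities, and reduce $c$ so that $C_0c\le1/2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:eff}]
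We have $(C_0\delta)^K\le2^{-\ln n}\le n^{-3/5}$. By Lemma \ref{lem:prelim}(a), $|\hat g-g^*|\le c\delta/2$ with probability approaching one. If $b\le c\delta/2$, Theorem \ref{thm:main} gives the expansion. If $b>c\delta/2$, the expansion is immediate, because its remainder is bounded and $\delta$ is fixed.

The scores are bounded, so Lemma \ref{lem:inv}(b) and the Lindeberg--Feller theorem give efficiency when $b=o_p(n^{-1/2})$. Consistency of $\I_K$ follows from \eqref{eq:info} and \eqref{eq:rec}. In case 1, $b=0$ with probability approaching one. In case 2, Markov's inequality gives
\[
b\le(1+\kappa)(c\delta)^{-q}\sum_xm(x)|\hat P_0(x)-P^*(x)|^q=o_p(n^{-1/2}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:freq}]
Part 1 follows from Corollary \ref{cor:eff} and Lemma \ref{lem:prelim}(b). In parts 2 and 3, $\mu(c_1\delta^2n)\le\exp(-c_1\delta^2n/(\kappa d))\le1/n$, which proves part 2. In part 3, Lemma \ref{lem:prelim} gives $b=O_p(1/n)$ and $|\hat g-g^*|=o_p(\delta)$, while $\delta^{K+1}=o(n^{-1/2})$. Theorem \ref{thm:main} then gives efficiency.
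\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Label the actions $\pm1$, and let $z_j(x)$ be the mean action of player $j$ in state $x$. Constants in this proof depend only on $\beta$.

\underline{Step 1: Cells.} Sort the states with $m(x)\le t$ into the classes $m(x)\in(2^{-s-1}t,2^{-s}t]$, $s\ge0$. Divide each class into chains of $2L$ states, leaving fewer than $2L$ states over. The leftover states have total probability at most $4Lt$. Discard chains one at a time until those that remain have total probability at most $1/2$. Each chain has probability at most $2Lt$, so the remaining total is at least $M_m(t)/2-4Lt$.

Let $X_0$ be the set of states outside the remaining chains, so that $m(X_0)\ge1/2$. Split chain $r$ into pairs $X_{r1},\dots,X_{rL}$. We call these pairs and $X_0$ \emph{cells}. Let $q_r$ be the smallest state probability in chain $r$, so that all its states have probability in $[q_r,2q_r]$. On a pair $\{x^+,x^-\}$ in chain $r$, set $\phi(x^\pm)=\pm q_r/m(x^\pm)$. Then
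\[
|\phi|\le1,\qquad\sum_{x\in X_{rl}}m(x)\phi(x)=0,\qquad\omega_{rl}\equiv\frac1{q_r}\sum_{x\in X_{rl}}m(x)\phi(x)^2\in[1,2].
\]

\underline{Step 2: Transitions.} Define a kernel $f_0$ as follows. With probability $1/2$, the next state is drawn from $m$. Otherwise a cell is chosen, and the next state is drawn from $m$ conditional on that cell. From $X_0$, the chosen cell is $X_0$. From $X_{rl}$, each neighbor $X_{r,l\pm1}$ that exists is chosen with probability $m(X_{r,l\pm1})/(8q_r)\le1/2$, and $X_{rl}$ is chosen with the remaining probability. The product $m(x)f_0(x'|x)$ is symmetric in $(x,x')$, so $mf_0=m$.

Define
\[
T(x,x')=\begin{cases}m(x')\phi(x')&\text{if }x\in X_0\text{ and }x'\in\bigcup_rX_{r1},\\ \phi(x)m(x')\phi(x')/q_r&\text{if }x\in X_{rl},\ x'\in X_{r,l+1},\text{ and }l<L,\\0&\text{otherwise.}\end{cases}
\]
The rows of $T$ sum to zero, and $|T(x,x')|\le16f_0(x'|x)$. For $\rho\in(0,1/32]$, we therefore obtain a transition kernel by setting
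\[
f(x'|\vec a,x)=f_0(x'|x)+\rho\,\big(a_11[x\in X_0]+a_21[x\notin X_0]\big)\,T(x,x').
\]

\underline{Step 3: Payoffs and equilibria.} Let $\Theta=[-1,1]$. On $X_0$, set $\pi_1=\alpha a_1-\ln2$ and $\pi_2=-\ln2$. On $X_{rl}$, set
\[
\pi_j=(\ln3)\,a_1a_2-\ln(4/\sqrt3)+1[j=1,\,l=L]\,\phi(x)a_2.
\]
Define
\[
\Delta=(\beta\rho/2)^L\sum_rq_r\prod_{l=1}^L\omega_{rl}\le1/2.
\]
Chain $r$ has probability at most $4Lq_r$. Hence $\Delta\ge(\beta\rho/2)^L(M_m(t)-8Lt)/(8L)$, which gives the stated bound with $\gamma=\beta\rho/16$.

Let $\alpha=\pm\Delta$, and choose any signs $\sigma_{rl}$ with $\prod_l\sigma_{rl}=\mp1$ in every chain. Set $z_1=z_2=0$ on $X_0$ and $z_1=z_2=\sigma_{rl}/2$ on $X_{rl}$. Set $V_2=0$ everywhere, $V_1=0$ on $X_0$, and $V_1=\nu_{rl}\phi$ on $X_{rl}$, where
\[
\nu_{rL}=\sigma_{rL}/2,\qquad\nu_{rl}=\beta\rho\,(\sigma_{rl}/2)\,\omega_{r,l+1}\nu_{r,l+1}\quad(l<L).
\]
We verify that this is an MPE. If a player's choice values are $ha+k$ for $a=\pm1$, the mean action is $\tanh h$ and the ex-ante value is $k+\ln(2\cosh h)$. Note that $\tanh(\frac12\ln3)=\frac12$ and $2\cosh(\frac12\ln3)=4/\sqrt3$. Also $f_0V_1=0$, because $V_1$ has mean zero under $m$ on every cell. There are three cases.
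\begin{itemize}
\item On $X_{rl}$, both players have $h=\frac12\sigma_{rl}\ln3$. Player 2 has $k=-\ln(4/\sqrt3)$, and player 1 has $k=-\ln(4/\sqrt3)+\nu_{rl}\phi(x)$. For $l<L$, this uses $TV_1(x)=\phi(x)\omega_{r,l+1}\nu_{r,l+1}$.
\item On $X_0$, player 2 has $h=0$ and $k=-\ln2$.
\item On $X_0$, player 1 has $k=-\ln2$ and $h=\alpha+\beta\rho\sum_rq_r\omega_{r1}\nu_{r1}=\pm\Delta\mp\Delta=0$.
\end{itemize}
In each case the mean action and the value are as claimed. Let $\mathcal E_\pm$ collect these MPEs.

\underline{Step 4: The assumptions.} We have $F(\cdot|x)=f_0(\cdot|x)+\rho z_1(x)T(x,\cdot)$. The function $z_1$ vanishes on $X_0$ and is constant on each pair, where $\phi$ has mean zero. Hence $mF=m$, which gives Assumption \ref{A1}. Assumption \ref{A2} holds because $|z_j|\le1/2$ and $|V_j|\le1/2$.

In the coordinates $z$, we have $\Psi_j=\tanh h_j$, where
\[
(h_1,h_2)=\begin{cases}(\alpha+\beta\rho\,TV_1(\alpha,z),\ 0)&\text{on }X_0,\\ ((\ln3)z_2,\ (\ln3)z_1+\beta\rho\,TV_2(\alpha,z))&\text{elsewhere.}\end{cases}
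\]
The derivative of $V(\alpha,z)$ in $z$ is $(I-\beta F)^{-1}$ times a bounded operator that acts state by state; see \eqref{eq:w}. In both $\|\cdot\|$ and $\|\cdot\|_\infty$, the operator $(I-\beta F)^{-1}$ has norm at most $1/(1-\beta)$, and $T$ has norm at most 16. In both norms, therefore, $\Psi_P$ has operator norm at most $\frac34\ln3+C\rho$. Since $\frac34\ln3<0.83$, we can fix $\rho$ so that this is at most $0.9$.

Because $z_1=0$ on $X_0$, the derivative of $V(\alpha,z)$ in $\alpha$ is zero. So $\Psi_\alpha=1[j=1,\,x\in X_0]$ in these coordinates, which gives Assumption \ref{A3}. The bound on $\Psi_P$ shows that $(I-\Psi_P)^{-1}$ is bounded in both norms. Thus $D_P=(I-\Psi_P)^{-1}\Psi_\alpha$ is bounded, and so is $D_V$ by \eqref{eq:w}. This gives Assumption \ref{A4} and proves part 1.

\underline{Step 5: Indistinguishability.} Under all these MPEs, $x_1,\dots,x_n$ are i.i.d.\ from $m$. Given $x_i\in X_{rl}$, the law of $(\vec a_i,x_i')$ depends on the MPE only through $\sigma_{rl}$. Given $x_i\in X_0$, it does not depend on the MPE.

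Under either mixture, different chains have independent signs, and any $L-1$ signs of one chain are i.i.d.\ uniform. The two conditional laws of the sample given $x_1,\dots,x_n$ therefore agree unless all $L$ pairs of some chain are visited. That event has probability at most
\[
\sum_rn^L\prod_{l=1}^Lm(X_{rl})\le n^L(2t)^{L-1}\sum_rm(X_{r1})\le v_n.
\]
This proves part 2. The final claim follows because an estimator with error below $\Delta$ determines the sign of $\alpha^*$.

We also record the parametric bound. Use the same construction with no chains, so that $X=X_0$. For $|\alpha|\le1/2$, the MPE has $z_1=\tanh\alpha$, $z_2=0$, and $\Psi_P=0$, and it satisfies the assumptions for $\kappa_0$ large enough. The only information on $\alpha$ is in $n$ i.i.d.\ signs with mean $\tanh\alpha$. At $\alpha=\pm n^{-1/2}/2$, the two sample distributions have Kullback--Leibler divergence at most $1/2$, and hence total variation at most $1/2$. At one of these values, any estimator errs by at least $n^{-1/2}/2$ with probability at least $1/4$.
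\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:minimax}]
The positive statements follow from Corollary \ref{cor:freq}(1), which holds along every sequence in $\mathcal G_n$.

For the negative statements, let $m$ put probability $1-\bar\mu_n/2$ on one state and spread the rest evenly over $n^3$ states. For large $n$, $\mu(c_1\delta^2n)\le\bar\mu_n/2+e^{-c_1\delta^2n/2}\le\bar\mu_n$. Theorem \ref{thm:lower} with $L=2$ and $t=n^{-3}$ gives $v_n=2/n$ and $\Delta\ge\gamma^2\bar\mu_n/4$. Together with the parametric bound, this proves part 1.

Suppose that $\sqrt n\,\bar\mu_n$ stays away from zero along a subsequence. By Lemma \ref{lem:inv}(b), so does $\sqrt n\,\I^{1/2}\Delta$. If $\hat\alpha$ were efficient along all sequences, then for some $c'>0$ we would eventually have $\Pr(\hat\alpha>0)\ge1/2+c'$ throughout $\mathcal E_+$ and $\Pr(\hat\alpha>0)\le1/2-c'$ throughout $\mathcal E_-$. This contradicts $v_n\to0$.
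\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cons}]
For necessity, apply Theorem \ref{thm:lower} with $m=w_n$, $t=n^{-1-\varepsilon}$, and $L\ge1+2/\varepsilon$. For sufficiency, write $w=w_n$ and define
\[
Q(\theta)=\sum_xw(x)\,|\Psi(\theta,P^*)(x)-P^*(x)|.
\]

\underline{Step 1: Identification.} Since $1/(1-\beta)\le\kappa$, the function $V(\theta,P^*)$ is bounded and Lipschitz in $\theta$ in the supremum norm. So $Q$ is $C$-Lipschitz, and $Q(\theta^*)=0$.

Let $\theta=(\alpha,g^*)$, $V=V(\theta,P^*)$, and $r=G(\theta,P^*,V)=\nabla G^*(\alpha-\alpha^*,0,0,V-V^*)$. By \eqref{eq:Psi}, the differences of $r_{ja}(x)$ across actions equal those of $\ln[\Psi_{ja}(\theta,P^*)(x)/P_j^*(a|x)]$. Moreover, $\sum_aP_j^*(a|x)r_{ja}(x)=0$, and all these probabilities are bounded away from zero. Hence $\|r\|\le CQ(\alpha,g^*)$. Lemma \ref{lem:inv}(a) and the Lipschitz property give, for every $\theta\in\Theta$,
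\begin{equation}\label{eq:id}
|\theta-\theta^*|\le C(Q(\theta)+|g-g^*|).
\end{equation}

\underline{Step 2: Polynomial approximation.} For $o=(\vec a,x)$, write $x(o)=x$, $w(o)=w(x)$, and $q(o)=\Pr[(\vec a_i,x_i)=o]/w(o)$. The vector $q(\cdot,x)$ lies in a fixed compact subset of the positive orthant, and $P^*(x)$ is a fixed continuous function of it. Call a function $H$ on $X$ an \emph{$(L,B)$-polynomial} if
\[
H(x)=\sum_{k=0}^L\ \sum_{o_1,\dots,o_k}c_k(x;o_1,\dots,o_k)\prod_{l=1}^kq(o_l),
\]
where the coefficients are known and satisfy, for all $k$, $l\le k$, $x$, and $x'$,
\[
\sum_{o_1,\dots,o_k}|c_k(x;\cdot)|\le B,\qquad\sum_xw(x)\sum_{o_1,\dots,o_k:\,x(o_l)=x'}|c_k(x;\cdot)|\le Bw(x').
\]
Known bounded functions and the functions $q(\vec a,\cdot)$ have this form. The form is preserved by sums and products. It is also preserved by $H\mapsto\sum_{x'}f(x'|\vec a,\cdot\,;g)H(x')$, because $\sum_xw(x)f(x'|\vec a,x;g)\le C(mF)(x')\le Cw(x')$. In each case, the new $(L,B)$ depends only on the old values and on $\kappa$.

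Fix $\theta$ and $\eta>0$. The function $V(\theta,P^*)$ is the limit, at geometric rate $\beta\le1-1/\kappa$, of the iteration
\[
V_j(x)\leftarrow\sum_{\vec a}\prod_sP_s^*(a_s|x)\Big[\pi_j(\vec a,x;\alpha)-\ln P_j^*(a_j|x)+\beta\sum_{x'}f(x'|\vec a,x;g)V_j(x')\Big]
\]
started at zero. Each iteration applies a fixed continuous function to a bounded number of bounded arguments: $q(\cdot,x)$, $\beta$, the payoffs at $x$, and the sums over $x'$. So does the final passage from $V$ to $|\Psi(\theta,P^*)(x)-P^*(x)|$.

Stop after sufficiently many iterations, and replace each continuous function by a sufficiently accurate Weierstrass polynomial. The result is an $(L,B)$-polynomial $H$ that is within $\eta$ of $|\Psi(\theta,P^*)(x)-P^*(x)|$ at every $x$. Here $L\ge1$ and $B$ depend only on $(\eta,\kappa)$.

\underline{Step 3: Estimating the polynomial.} In this step, $C$ may depend on $\eta$. Put $t=n^{-1-1/L}$ and
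\[
\bar c_k(o_1,\dots,o_k)=1[w(o_l)>t\text{ for all }l]\sum_xw(x)c_k(x;o_1,\dots,o_k).
\]
Inserting the indicator changes $\sum_xw(x)H(x)$ by at most $CM_w(t)$, which tends to zero. The term $\sum\bar c_k\prod_lq(o_l)$ is the expectation of the U-statistic with kernel $h_k=\bar c_k/\prod_lw(o_l)$, averaged over ordered $k$-tuples of distinct observations.

For a set $S\subseteq\{1,\dots,k\}$ of size $s\ge1$, let $\bar c_S$ be the marginal of $|\bar c_k|$ on the coordinates in $S$. Then $\sum\bar c_S\le B$, and $\bar c_S\le Bw(o_l)$ for each $l\in S$. Since $q\le\kappa$,
\[
E\big[E[h_k\mid o_l,\,l\in S]^2\big]\le C\sum\frac{\bar c_S^{\,2}}{\prod_{l\in S}w(o_l)}\le Ct^{-(s-1)}.
\]
Hoeffding's variance formula, applied to the symmetrized kernel, bounds the variance of the U-statistic by $C\sum_{s=1}^kn^{-s}t^{-(s-1)}\le Cn^{-1/L}$. Summing over $k$ gives an estimator $\hat Q(\theta)$ with $\Pr(|\hat Q(\theta)-Q(\theta)|>2\eta)\to0$ uniformly over the class.

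\underline{Step 4: Conclusion.} Minimize $\hat Q(\theta)+|g-\hat g|$ over an $\eta$-net of $\Theta$ whose size depends only on $(\eta,\kappa)$. By \eqref{eq:id} and Lemma \ref{lem:prelim}(a), the minimizer is within $C\eta$ of $\theta^*$ with probability tending to one uniformly, where $C$ does not depend on $\eta$. Letting $\eta$ decrease to zero sufficiently slowly with $n$ gives a uniformly consistent estimator.
\end{proof}

\subsection{Additional auxiliary results}\label{sec:aux}

Assumptions \ref{A1}--\ref{A4} hold throughout. For $e=(e_\theta,e_P,e_V)$, let
\[
Ne(x)=|e_\theta|+|e_P(x)|+|e_V(x)|+\sum_{x'}F(x'|x)|e_V(x')|.
\]

\begin{lemma}\label{lem:deriv}
We have $\|Ne\|\le C\|e\|$ and $\|Ne\|_\infty\le C\|e\|_\infty$. For $u\in U$, the following bounds hold at every state.
\begin{enumerate}
\item[(a)] $|G(u)|\le C$, $|\nabla G(u)e|\le C\,Ne$, and $|\nabla^2G(u)[e,e']|\le C\,Ne\,Ne'$.
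\item[(b)] If $e_\theta=e_\theta'=0$, then $|\nabla^2G(u)[e,e']|\le C(|e_P|\,Ne'+|e_P'|\,Ne)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assumption \ref{A1} and $\beta\ge1/\kappa$ give $mF\le\kappa^2m$, which proves the first claim. The second is immediate. By Assumption \ref{A2}(ii), (iv), and (v), the function $f(x'|\vec a,x;g)$ and its first two derivatives in $g$ are bounded by $Cf(x'|\vec a,x;g^*)\le CF(x'|x)$. The function $\psi$ has two bounded derivatives on $\mathcal P$. Differentiating \eqref{eq:G} gives (a). For (b), note that $G(u)(x)$ is affine in $V$ and depends on $P$ only through $P(x)$. Every nonzero second derivative in $Y$ therefore involves $P(x)$.
\end{proof}

\begin{lemma}\label{lem:inv}
\leavevmode
\begin{enumerate}
\item[(a)] If $e_\theta=0$, or if $e_g=0$ and $e_P=0$, then $\|e\|\le C\|\nabla G^*e\|$.
\item[(b)] The eigenvalues of $\I$ lie in $[1/C,C]$.
\end{enumerate}
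\end{lemma}

\begin{proof}
\underline{Part (a).} Define $(\Gamma r)_j(x)=\sum_aP_j^*(a|x)r_{ja}(x)$, so that $\Gamma G_V^*=-(I-\beta F)$. By Assumption \ref{A1}, $(I-\beta F)^{-1}$ has operator norm at most $\kappa$ in $\|\cdot\|$. Differentiate the system that defines $V(\theta,P)$, using $G(u^*)=0$. The derivative in the direction $(e_\theta,e_P)$ is
\begin{equation}\label{eq:w}
v=(I-\beta F)^{-1}\Gamma(G_\theta^*e_\theta+G_P^*e_P).
\end{equation}
Let $r=\nabla G^*e$ and $r^0=\nabla G^*(e_\theta,e_P,v)$. Then $\Gamma r=(I-\beta F)(v-e_V)$, so $\|v-e_V\|\le C\|r\|$. By Lemma \ref{lem:deriv}, also $\|r^0\|\le C\|r\|$.

Differentiating \eqref{eq:Psi} and using $\Lambda(-\psi(p))=p$ gives $\Psi_\theta e_\theta+\Psi_Pe_P=e_P+\nabla\Lambda\,r^0$, where $\nabla\Lambda$ is bounded and acts state by state. Consequently,
\[
\|(I-\Psi_P)e_P-\Psi_\theta e_\theta\|\le C\|r\|,\qquad\|e_V\|\le C(\|r\|+|e_\theta|+\|e_P\|).
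\]
The first case now follows from Assumption \ref{A4}, and the second from Assumption \ref{A3}.

\underline{Part (b).} The scores are bounded, which gives the upper bound. The two parts of $s_i$ are uncorrelated, so
\[
\I=E[D_P'\Omega^{-1}D_P]+\diag(0,E\ell_i\ell_i').
\]
A second-order expansion of the second inequality in Assumption \ref{A3} shows that the eigenvalues of $E\ell_i\ell_i'$ are at least $1/C$. By Jensen's inequality, $t'\I t\ge(\|D_Pt\|^2+|t_g|^2)/C$. Since $\nabla G^*(t_\alpha,0,0,D_Vt)=-\nabla G^*(0,t_g,D_Pt,0)$, part (a) gives $|t_\alpha|\le C(|t_g|+\|D_Pt\|)$. The lower bound follows.
\end{proof}

\begin{lemma}\label{lem:prelim}
\leavevmode
\begin{enumerate}
\item[(a)] The maximizer $\hat g$ of the transition likelihood satisfies $|\hat g-g^*|=O_p(\sqrt{\ln n/n})$ uniformly.
\item[(b)] With frequency inputs and $\delta\le c$, we have $E[b]\le C\mu(c_1\delta^2n)$ for a constant $c_1\in(0,1]$.
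\end{enumerate}
\end{lemma}

\begin{proof}
\underline{Part (a).} The function $\ell_i(g)$ is bounded and Lipschitz. By Hoeffding's inequality on a $1/n$-net, the gradient of the centered average log-likelihood is $O_p(\sqrt{\ln n/n})$ uniformly in $g$. The definition of $\hat g$ and Assumption \ref{A3} then give $|\hat g-g^*|^2\le O_p(\sqrt{\ln n/n})\,|\hat g-g^*|$.

\underline{Part (b).} The count of state $x$ in the auxiliary half is binomial with parameters $n/2$ and $m(x)$. By Chernoff's bound, $\hat w(x)/m(x)\notin[1/2,2]$ has probability at most $2e^{-nm(x)/16}$. Given a count of at least $nm(x)/4$, Hoeffding's inequality shows that the action frequencies are more than $c\delta/2$ from $P^*(x)$ with probability at most $Ce^{-c^2\delta^2nm(x)/C}$. Projection onto $\mathcal P$ at most doubles this distance. Hence, for some $c_1\in(0,1]$,
\[
\Pr(x\text{ bad})\le Ce^{-2c_1\delta^2nm(x)}.
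\]
If $nm(x)\ge1$, then $E[\hat w(x)^2]\le3m(x)^2$, and the Cauchy--Schwarz inequality gives
\[
E\big[(m(x)+\hat w(x))1[x\text{ bad}]\big]\le Cm(x)e^{-c_1\delta^2nm(x)}.
\]
If $nm(x)<1$, the same bound holds because the left side is at most $2m(x)$. Summing over states and over the two runs completes the proof.
\end{proof}

\section*{References}
\begin{small}
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Adusumilli, K. and D. Eckardt (2019): ``Temporal-difference estimation of dynamic discrete choice models,'' arXiv:1912.09509.

Aguirregabiria, V. and M. Marcoux (2021): ``Imposing equilibrium restrictions in the estimation of dynamic discrete games,'' \emph{Quantitative Economics}, 12, 1223--1271.

Aguirregabiria, V. and P. Mira (2002): ``Swapping the nested fixed point algorithm: A class of estimators for discrete Markov decision models,'' \emph{Econometrica}, 70, 1519--1543.

Aguirregabiria, V. and P. Mira (2007): ``Sequential estimation of dynamic discrete games,'' \emph{Econometrica}, 75, 1--53.

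Arcidiacono, P. and R. A. Miller (2011): ``Conditional choice probability estimation of dynamic discrete choice models with unobserved heterogeneity,'' \emph{Econometrica}, 79, 1823--1867.

Bajari, P., V. Chernozhukov, H. Hong, and D. Nekipelov (2015): ``Identification and efficient semiparametric estimation of a dynamic discrete game,'' NBER working paper.

Bugni, F. A. and J. Bunting (2021): ``On the iterated estimation of dynamic discrete choice games,'' \emph{Review of Economic Studies}, 88, 1031--1073; arXiv:1802.06665.

Burke, J. V. and M. C. Ferris (1995): ``A Gauss--Newton method for convex composite optimization,'' \emph{Mathematical Programming}, 71, 179--194.

Chernozhukov, V., J. C. Escanciano, H. Ichimura, W. K. Newey, and J. M. Robins (2022): ``Locally robust semiparametric estimation,'' \emph{Econometrica}, 90, 1501--1535.

Dearing, A. and J. R. Blevins (2025): ``Efficient and convergent sequential pseudo-likelihood estimation of dynamic discrete games,'' \emph{Review of Economic Studies}, 92; arXiv:1912.10488.

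Doraszelski, U. and J. F. Escobar (2010): ``A theory of regular Markov perfect equilibria in dynamic stochastic games: Genericity, stability, and purification,'' \emph{Theoretical Economics}, 5, 369--402.

Fukasawa, T. (2026): ``Sequential algorithm for structural estimations with equilibrium constraints,'' arXiv:2606.04356.

Good, I. J. (1953): ``The population frequencies of species and the estimation of population parameters,'' \emph{Biometrika}, 40, 237--264.

Hahn, J. and W. K. Newey (2004): ``Jackknife and analytical bias reduction for nonlinear panel models,'' \emph{Econometrica}, 72, 1295--1319.

Hotz, V. J. and R. A. Miller (1993): ``Conditional choice probabilities and the estimation of dynamic models,'' \emph{Review of Economic Studies}, 60, 497--529.

Kasahara, H. and K. Shimotsu (2008): ``Pseudo-likelihood estimation and bootstrap inference for structural discrete Markov decision models,'' \emph{Journal of Econometrics}, 146, 92--106.

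Kasahara, H. and K. Shimotsu (2012): ``Sequential estimation of structural models with a fixed point constraint,'' \emph{Econometrica}, 80, 2303--2319.

Kong, W. and G. Valiant (2018): ``Estimating learnability in the sublinear data regime,'' \emph{Advances in Neural Information Processing Systems}, 31.

Lepski, O., A. Nemirovski, and V. Spokoiny (1999): ``On estimation of the $L_r$ norm of a regression function,'' \emph{Probability Theory and Related Fields}, 113, 221--253.

Pesendorfer, M. and P. Schmidt-Dengler (2008): ``Asymptotic least squares estimators for dynamic games,'' \emph{Review of Economic Studies}, 75, 901--928.

Pesendorfer, M. and P. Schmidt-Dengler (2010): ``Sequential estimation of dynamic discrete games: A comment,'' \emph{Econometrica}, 78, 833--842.

Schick, A. (1986): ``On asymptotically efficient estimation in semiparametric models,'' \emph{Annals of Statistics}, 14, 1139--1151.

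Tsybakov, A. B. (2009): \emph{Introduction to Nonparametric Estimation}, Springer.

van der Laan, L., A. Bibaut, and N. Kallus (2026): ``Efficient inference for inverse reinforcement learning and dynamic discrete choice models,'' arXiv:2512.24407.

van der Vaart, A. W. (1998): \emph{Asymptotic Statistics}, Cambridge University Press.
\end{small}

\end{document}
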